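\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\arabic*)}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rS}{\mathrm{S}}
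\newcommand{\rT}{\mathrm{T}}
\newcommand{\mt}{\varnothing}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cspn}{\overline{\operatorname{span}}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The structure theorem for free semigroupoid algebras]{An elementary proof of the structure theorem for free semigroupoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structure theorem of Davidson, Dor-On and Li splits a free semigroupoid algebra into a left ideal of a von Neumann algebra and an analytic corner, which acts on the span of the wandering vectors. We give a short, self-contained proof, valid for every countable graph. It includes a new proof of the deepest ingredient, Kennedy's theorem on the existence of wandering vectors, in which the dual algebra machinery is replaced by three limits in $\ell^2$.
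\end{abstract}

\subjclass[2020]{Primary: 47L80, 47L55. Secondary: 47A15.}
\keywords{free semigroupoid algebra, row isometry, wandering vector, Wold decomposition, structure projection}

\maketitle
\tableofcontents

\section{Introduction}

The representations of a graph C*-algebra are usually too numerous to classify. A workable invariant of a representation is the weakly closed nonself-adjoint algebra generated by its vertex projections and edge operators. For graphs with one vertex these are the free semigroup algebras of Davidson and Pitts \cite{DP}, whose prototype had been studied by Popescu \cite{Pop91}.

Davidson, Katsoulis and Pitts \cite{DKP} proved that every free semigroup algebra is lower triangular, with a von Neumann algebra in one diagonal corner and an analytic algebra in the other. They found wandering vectors for a finite ampliation of the analytic corner, and asked whether the ampliation is needed. Davidson, J.~Li and Pitts \cite{DLP} showed that once there is one wandering vector, there are enough to span the analytic part. Kennedy \cite{Ken11} then produced that one vector by dual algebra methods. Muhly and Solel \cite{MS11} obtained the triangular form for W*-correspondences. The full theorem for countable graphs, wandering vectors included, is due to Davidson, Dor-On and B.~Li \cite{DDL}.

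To state it, fix a countable directed graph $G=(V,E)$ with source and range maps $s$ and $r$. A non-degenerate \emph{Toeplitz-Cuntz-Krieger (TCK) family} $\rS=(S_v,S_e)$ on a Hilbert space $\cH$ consists of mutually orthogonal projections $S_v$, $v\in V$, and operators $S_e$, $e\in E$, such that
\[
 \sum_{v\in V}S_v=I,\qquad S_e^*S_e=S_{s(e)},\qquad \sum_{r(e)=v}S_eS_e^*\le S_v ,
\]
the sums converging strongly. All TCK families in this paper are non-degenerate. The \emph{free semigroupoid algebra} $\fS$ of $\rS$ is the closure in the weak operator topology (\wot) of the algebra that $\rS$ generates.

Write $\bF_G^+$ for the set of finite paths, with the vertices as the paths of length zero, and put $S_\mu=S_{e_n}\cdots S_{e_1}$ for $\mu=e_n\cdots e_1$. A non-zero vector $x$ is \emph{wandering} if $S_\mu x\perp S_\nu x$ whenever $\mu\ne\nu$. We denote the closed span of the wandering vectors by $\cW(\rS)$. The \emph{left regular family} $\rL$ acts on $\cH_G=\ell^2(\bF_G^+)$ by $L_\mu\xi_\nu=\xi_{\mu\nu}$ if $s(\mu)=r(\nu)$, and $L_\mu\xi_\nu=0$ otherwise. Its algebra is $\fL_G$. Here is the theorem of \cite{DDL} in abbreviated form.

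\medskip
\noindent\textbf{Theorem \ref{T:structure}} (Structure theorem)\textbf{.}
Let $\fM$ be the von Neumann algebra generated by $\rS$, and let $P$ be the projection onto $\cW(\rS)^\perp$. Then $P\in\fS$ and
\[
 \fS=\begin{bmatrix}P\fM P&0\\ P^\perp\fM P&\fS P^\perp\end{bmatrix}.
\]
If $P\ne I$, there is a completely isometric, weak-$*$ homeomorphic isomorphism of $\fS P^\perp$ onto the left regular algebra of an induced subgraph of $G$. If each vertex lies on a cycle, then $P$ is the largest projection $Q\in\fS$ for which $Q\fS Q$ is self-adjoint.
\medskip

In \cite{DDL}, as in \cite{DKP}, the projection $P$ comes from an analysis of the powers of the ideal generated by the edges. Its relation to wandering vectors is obtained from a classification of the algebras of a cycle, the theory of absolute continuity in \cite{DLP}, and Kennedy's theorem. Most of the difficulty lies in the last of these. Kennedy uses the structure theory of \cite{DKP}, Popescu's factorization of multi-Toeplitz operators and Arveson's extension theorem to identify the weak-$*$ closure of $\fS+\fS^*$ for an analytic free semigroup algebra $\fS$. He then factors every weak-$*$ continuous functional on $\fS$. His second paper \cite{Ken13} also works in the predual of this operator system, following ideas of Bercovici \cite{Ber}. We know of no other proofs.

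We use none of these results. We take the description of $P$ by wandering vectors as its definition, and deduce the theorem from the identity
\begin{equation}\label{E:key}
 \cW(\rS^{(m)})=\cW(\rS)^{(m)}\qquad(1\le m<\infty),
\end{equation}
where $\rS^{(m)}$ is the direct sum of $m$ copies of $\rS$. Given \eqref{E:key}, the triangular form follows from the Wold decomposition by the argument of the double commutant theorem.

The heart of \eqref{E:key} is the construction of a single wandering vector for a row isometry. Here we keep from Kennedy the scheme of successive approximation, which goes back to Brown \cite{Brown}, and make two changes. First, we pass to a subsemigroup with infinitely many generators, so that every correction can be made with a letter that has not yet been used. Second, we treat only the case in which the ranges of the isometries fill the space, the other case being trivial. There one can find correction vectors almost orthogonal to the whole orbit of the current approximation. As a result the error can be measured in $\ell^2$, and no predual enters the construction. Apart from standard functional analysis, everything we need is proved below.

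Section~\ref{S:prelim} fixes notation and recalls Fourier series in $\fL_G$. Section~\ref{S:wold} contains the Wold decomposition and two consequences. The material in these two sections is known. Wandering vectors are constructed in Section~\ref{S:single}, and Section~\ref{S:structure} proves \eqref{E:key} and the structure theorem.

\section{Preliminaries}\label{S:prelim}

Let $\rS$ be a TCK family. Each $S_\mu$ maps $S_{s(\mu)}\cH$ isometrically into $S_{r(\mu)}\cH$ and vanishes on the complement. The product $S_\mu S_\nu$ is $S_{\mu\nu}$ if $s(\mu)=r(\nu)$, and is zero otherwise. Distinct edges have orthogonal ranges, so for $|\mu|\ge|\nu|$ we have
\begin{equation}\label{E:prefix}
 S_\nu^*S_\mu=\begin{cases}S_\lambda&\text{if }\mu=\nu\lambda,\\ 0&\text{if $\mu$ has no such factorization.}\end{cases}
\end{equation}
In the first case we call $\nu$ a \emph{prefix} of $\mu$. The restriction of $\rS$ to a closed invariant subspace is again a TCK family.

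A \emph{cycle at $v$} is a path of positive length with source and range $v$, and a \emph{wandering vector at $v$} is a wandering vector in $S_v\cH$. By \eqref{E:prefix}, a non-zero $x\in S_v\cH$ is wandering exactly when
\begin{equation}\label{E:wandering}
 \ip{S_\lambda x,x}=0\quad\text{for every cycle $\lambda$ at $v$.}
\end{equation}

Let $V_w$ be the set of vertices at which $\rS$ has a wandering vector, and let $G_w$ be the subgraph induced on $V_w$. If $x$ is wandering, then $S_\mu x$ is zero or wandering at $r(\mu)$. Consequently $\cW(\rS)$ is invariant, and every path with source in $V_w$ lies in $G_w$. Since $x=\sum_v S_vx$, the space $\cW(\rS)$ is spanned by unit wandering vectors at the vertices of $V_w$.

The subspace $\cH_{G,v}=\cspn\{\xi_\mu:s(\mu)=v\}$ reduces $\rL$, and we write $\rL_{G,v}$ for the restriction. An \emph{intertwiner at $v$} is a bounded operator $X:\cH_{G,v}\to\cH$ with $XL_\mu=S_\mu X$ on $\cH_{G,v}$ for all $\mu$. A unit wandering vector $x$ at $v$ gives an isometric intertwiner $U_x\xi_\mu=S_\mu x$.

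We need one standard fact about $\fL_G$; see Kribs and Power \cite{KP}. The treatment of infinite graphs follows \cite[Section 2]{DDL}. A \emph{polynomial} in $\rS$ means a finite sum $p(\rS)=\sum b_\mu\otimes S_\mu$ with $b_\mu\in M_n$.

\begin{lemma}\label{L:fourier}
A bounded operator $B$ on $\cH_G$ lies in $\fL_G$ if and only if there are scalars $b_\mu$ with
\begin{equation}\label{E:convolution}
 B\xi_\nu=\sum_{s(\mu)=r(\nu)}b_\mu\xi_{\mu\nu}\qquad(\nu\in\bF_G^+).
\end{equation}
Every $B\in M_n(\fL_G)$ is a weak-$*$ limit of polynomials in $\rL$ of norm at most $\|B\|$.
\end{lemma}

\begin{proof}
Condition \eqref{E:convolution} says that certain matrix entries of $B$ coincide and that the others vanish. So it defines a \wot-closed subspace, which contains each $L_\mu$ and hence $\fL_G$.

Conversely, let $B$ be an $n\times n$ matrix of such operators, with coefficients $b_\mu\in M_n$. Conjugate $B$ by the unitaries $\xi_\mu\mapsto z^{|\mu|}\xi_\mu$, $z\in\bT$, and average against the Fej\'er kernel. Then multiply on the right by $\sum_{v\in F}L_v$, where $F\subseteq V$ is finite. The result has norm at most $\|B\|$ and equals
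\[
 B_{k,F}=\sum_{v\in F}\ \sum_{0\le j<k}\Big(1-\frac jk\Big)\sum_{s(\mu)=v,\ |\mu|=j}b_\mu\otimes L_\mu .
\]
Each inner series converges in norm, since its terms have orthogonal ranges and $\sum_{s(\mu)=v}\|b_\mu\|^2<\infty$. Thus $B_{k,F}$ is a norm limit of polynomials, which may be scaled to have norm at most $\|B\|$. The bounded net $(B_{k,F})$ converges to $B$ entrywise, and hence weak-$*$.
\end{proof}

\section{Wold decomposition}\label{S:wold}

The following decomposition is due to Popescu \cite{Pop89} for one vertex. For graphs, see \cite{JK} and \cite[Section 4]{DDL}.

\begin{lemma}\label{L:wold}
Let $\cN$ be a closed invariant subspace for $\rS$, and put
\[
 \cN_k=\bigoplus_{|\mu|=k}S_\mu\cN,\qquad \cN_\infty=\bigcap_{k\ge0}\cN_k .
\]
Then $\cN_\infty$ reduces $\rS$. The subspace $\cN\ominus\cN_\infty$ is invariant and contained in $\cW(\rS)$, and on it $\rS$ is unitarily equivalent to a direct sum of families of the form $\rL_{G,v}$.
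\end{lemma}

\begin{proof}
The subspaces $\cN=\cN_0\supseteq\cN_1\supseteq\cdots$ are invariant, and $S_e^*\cN_{k+1}\subseteq\cN_k$ by \eqref{E:prefix}. So $\cN_\infty$ is reducing. The space $\cD=\cN\ominus\cN_1$ is invariant under the projections $S_v$. Apply $S_\mu$ to $S_{s(\mu)}\cN=S_{s(\mu)}\cD\oplus S_{s(\mu)}\cN_1$ and sum over $|\mu|=k$. This gives $\cN_k\ominus\cN_{k+1}=\bigoplus_{|\mu|=k}S_\mu\cD$, whence
\[
 \cN\ominus\cN_\infty=\bigoplus_{\mu\in\bF_G^+}S_\mu\cD .
\]
Choose an orthonormal basis in each $S_v\cD$. The basis vectors $x$ are wandering, and $\cN\ominus\cN_\infty$ is the orthogonal sum of the ranges of the isometries $U_x$.
\end{proof}

One consequence is the von Neumann inequality of Popescu \cite{Pop91} and Muhly and Solel \cite{MS98}.

\begin{corollary}\label{C:vN}
$\|p(\rS)\|\le\|p(\rL)\|$ for every polynomial $p$.
\end{corollary}

\begin{proof}
Let $U_+$ be the unilateral shift, and consider the TCK family $\rS'=(S_v\otimes I,\,S_e\otimes U_+)$ on $\cN=\cH\otimes\ell^2$. Here $\cN_k\subseteq\cH\otimes U_+^k\ell^2$, so $\cN_\infty=\{0\}$, and Lemma~\ref{L:wold} gives $\|p(\rS')\|\le\|p(\rL)\|$. Choose unit vectors $u_j$ with $\|U_+u_j-u_j\|\to0$. Then $\|p(\rS)x\|=\lim_j\|p(\rS')(x\otimes u_j)\|$ for each $x\in\bC^n\otimes\cH$.
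\end{proof}

Another is the perturbation argument of Davidson, Li and Pitts \cite[Theorem 2.8 and Lemma 3.2]{DLP}.

\begin{corollary}\label{C:range}
If $v\in V_w$, then every intertwiner $X$ at $v$ has range in $\cW(\rS)$.
\end{corollary}

\begin{proof}
Take a unit wandering vector $x$ at $v$ and a constant $c>\|X\|$. The intertwiner $Y=X+cU_x$ is bounded below, so its range $\cN$ is closed and invariant, and
\[
 \cN_k=Y\,\cspn\{\xi_\mu:s(\mu)=v,\ |\mu|\ge k\}.
\]
As $Y$ is injective, $\cN_\infty=\{0\}$. By Lemma~\ref{L:wold}, $Y$ has range in $\cW(\rS)$. So does $U_x$, and therefore so does $X$.
\end{proof}

\section{Single vertex algebras}\label{S:single}

In this section $\rT=(T_i)_{i\in\Lambda}$ is a \emph{row isometry} on $\cH$, that is, a countable (possibly empty) family of isometries with orthogonal ranges. This is a TCK family for a graph with one vertex. The paths are the words in the alphabet $\Lambda$, and the vertex is the empty word $\mt$.

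\begin{definition}
We call $x\in\cH$ a \emph{Bessel vector} if
\[
 C_xy=\sum_\mu\ip{y,T_\mu x}\,\xi_\mu
\]
defines a bounded operator from $\cH$ into the $\ell^2$ space of the set of words.
\end{definition}

Equivalently, $x=X\xi_\mt$ for an intertwiner $X$, namely $X=C_x^*$. The Bessel vectors form a linear subspace, on which $x\mapsto C_x$ is conjugate linear. This subspace is invariant, because the $\mu$th coordinate of $C_{T_kx}y$ is the $(\mu k)$th coordinate of $C_xy$.

The next lemma contains the three limits that drive the construction. The second is a variant of a lemma in \cite[Section 4]{Ken11}, where the words $12^k$ play the role of our letters $k$.

\begin{lemma}\label{L:limits}
Suppose that $\Lambda=\bN$. Let $x$ and $z$ be Bessel vectors with $\|z\|=1$, and put $z_k=T_kz$. For every $y\in\cH$ and every word $\nu$, as $k\to\infty$,
\begin{enumerate}
\item $\|C_{z_k}y\|\to0$;
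\item $\|C_{z_k}T_\nu z_k-\xi_\nu\|\to0$;
\item $\|C_xT_\nu z_k\|\to\|C_xz\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Sorting words by their last letter gives $\sum_k\|C_{z_k}y\|^2\le\|C_zy\|^2$.

(2) Let $k$ be a letter not occurring in $\nu$. The $\mu$th coordinate of $C_{z_k}T_\nu z_k$ is $\ip{T_{\nu k}z,T_{\mu k}z}$. It vanishes unless one of $\nu k$, $\mu k$ is a prefix of the other. By the choice of $k$, this leaves two cases: $\mu=\nu$, where the coordinate is $1$, and $\mu=\nu k\gamma$, where it is $\ip{z,T_\gamma z_k}$. Hence $\|C_{z_k}T_\nu z_k-\xi_\nu\|=\|C_{z_k}z\|$, and (1) applies.

(3) The $\mu$th coordinate of $C_xT_\nu z_k$ is $\ip{T_{\nu k}z,T_\mu x}$. This equals $\ip{z,T_\gamma x}$ if $\mu=\nu k\gamma$, equals $\ip{T_\gamma z_k,x}$ if $\nu=\mu\gamma$, and is zero otherwise. Hence
\[
 0\le\|C_xT_\nu z_k\|^2-\|C_xz\|^2\le\|C_{z_k}x\|^2 ,
\]
and (1) applies again.
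\end{proof}

When the ranges of the isometries fill the space, the limit in (3) can be made small.

\begin{lemma}\label{L:small}
Suppose that $\cH\neq\{0\}$ and $\sum_iT_iT_i^*=I$. If $x$ is a Bessel vector, then $C_x$ is not bounded below.
\end{lemma}

\begin{proof}
Let $y$ be a unit vector. Then $\sum_{|\nu|=n}\|T_\nu^*y\|^2=1$ for all $n$, whereas
\[
 \sum_{|\nu|=n}\|C_xT_\nu^*y\|^2=\sum_{|\mu|\ge n}|\ip{y,T_\mu x}|^2\longrightarrow0 .\qedhere
\]
\end{proof}

The last computation expresses the purity of $C_x^*C_x$; compare \cite[Remark 2.12]{DLP}.

\begin{proposition}\label{P:bessel}
If $|\Lambda|\ge2$ and $\rT$ has a non-zero Bessel vector, then $\rT$ has a wandering vector.
\end{proposition}

\begin{proof}
Suppose first that $\Lambda=\bN$. After restricting to an invariant subspace, we may assume that the Bessel vectors are dense in $\cH\ne\{0\}$. A non-zero vector orthogonal to the ranges of all the $T_k$ is wandering, so we may also assume that $\sum_kT_kT_k^*=I$.

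We construct Bessel vectors $x_n$ and vectors $y_n$, starting from $x_0=y_0=0$, such that
\begin{equation}\label{E:induction}
 \|\xi_\mt-C_{x_n}y_n\|\le4^{-n},\quad \|x_{n+1}-x_n\|\le2^{-n},\quad \|y_{n+1}-y_n\|\le2^{-n}.
\end{equation}
Suppose that $x_n$ and $y_n$ satisfy the first inequality, and put $\delta=2^{-n}$. Truncate the expansion of $\xi_\mt-C_{x_n}y_n$ to a finite sum $\eta=\sum_{\nu\in F}\eta_\nu\xi_\nu$ with
\[
 \|\eta\|\le\delta^2\qquad\text{and}\qquad\|\xi_\mt-C_{x_n}y_n-\eta\|\le\delta^2/10 .
\]
By Lemma~\ref{L:small} and density, there is a unit Bessel vector $z$ with
\[
 \delta^{-1}\|C_{x_n}z\|\sum_{\nu\in F}|\eta_\nu|\le\delta^2/10 .
\]
Let $k$ be a letter occurring in no word of $F$, put $z_k=T_kz$, and set
\[
 x'=x_n+\delta z_k,\qquad y'=y_n+\delta^{-1}\sum_{\nu\in F}\eta_\nu T_\nu z_k .
\]
Then $x'$ is a Bessel vector and $\|x'-x_n\|=\delta$. None of the words $\nu k$, $\nu\in F$, is a prefix of another. So the vectors $T_\nu z_k$ are orthonormal, and $\|y'-y_n\|=\delta^{-1}\|\eta\|\le\delta$. Moreover,
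\begin{align*}
 C_{x'}y'-\xi_\mt={}&\big(C_{x_n}y_n+\eta-\xi_\mt\big)+\delta\,C_{z_k}y_n\\
 &+\sum_{\nu\in F}\eta_\nu\big(C_{z_k}T_\nu z_k-\xi_\nu\big)
 +\delta^{-1}\sum_{\nu\in F}\eta_\nu\,C_{x_n}T_\nu z_k .
\end{align*}
The first term has norm at most $\delta^2/10$. Let $k\to\infty$ and apply Lemma~\ref{L:limits}. The second and third terms tend to zero, and the norm of the fourth has upper limit at most $\delta^2/10$. So $\|C_{x'}y'-\xi_\mt\|\le\delta^2/4$ for large $k$. For such a $k$, take $x_{n+1}=x'$ and $y_{n+1}=y'$.

By \eqref{E:induction}, the sequences converge to vectors $x$ and $y$. We do not need $x$ to be a Bessel vector, since for each fixed word $\mu$,
\[
 \ip{y,T_\mu x}=\lim_n\ip{C_{x_n}y_n,\xi_\mu}=\ip{\xi_\mt,\xi_\mu}.
\]
Thus $y$ is orthogonal to the invariant subspace $\cM=\cspn\{T_\mu x:\mu\ne\mt\}$, but not to $x$. Hence $u=x-P_\cM x$ is non-zero. For $\mu\ne\mt$ we have $T_\mu u\in\cM$, while $u\perp\cM$. By \eqref{E:wandering}, $u$ is wandering.

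Now let $\Lambda$ be any alphabet with at least two letters, and fix $a\in\Lambda$. Consider the words $\gamma a$ in which $\gamma$ does not contain $a$. They form a countably infinite set, and none is a prefix of another. Their non-empty products are exactly the words ending in $a$, each obtained once. So the operators $T_{\gamma a}$ form an infinite row isometry, and a Bessel vector for $\rT$ is a Bessel vector for it. By the first part, there is $u\ne0$ with $\ip{T_{\mu a}u,u}=0$ for every word $\mu$. Let $\lambda\neq\mt$. Then $\ip{T_\lambda T_au,T_au}=0$ if $\lambda$ does not begin with $a$, and if $\lambda=a\mu$ this inner product is $\ip{T_{\mu a}u,u}=0$. Therefore $T_au$ is wandering for $\rT$.
\end{proof}

We arrive at Kennedy's theorem, in the form that we need. The case of one isometry is classical; see Wermer \cite{Wermer}.

\begin{theorem}\label{T:ampliation}
If $\rT^{(m)}$ has a wandering vector for some finite $m$, then so does $\rT$.
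\end{theorem}

\begin{proof}
Let $(x_1,\dots,x_m)$ be a unit wandering vector for $\rT^{(m)}$. By Bessel's inequality each $x_i$ is a Bessel vector, so Proposition~\ref{P:bessel} settles the case $|\Lambda|\ge2$. If $\Lambda$ is empty, every non-zero vector is wandering. If $\rT$ is a single non-unitary isometry $T$, take a non-zero vector in $\ker T^*$.

It remains to treat a single unitary $T$. Let $\sigma_i$ be the scalar spectral measure of $x_i$. The positive measure $\sigma=\sum_i\sigma_i$ satisfies $\int z^n\,d\sigma=\delta_{n,0}$ for $n\ge0$, so it is normalized Lebesgue measure. Write $d\sigma_i=f_i\,d\sigma$ with Borel functions $f_i\ge0$ whose sum is $1$. Partition $\bT$ into Borel sets $\Omega_i$ with $f_i\ge1/m$ on $\Omega_i$. Let $g_i=f_i^{-1/2}$ on $\Omega_i$ and $g_i=0$ elsewhere. The vectors $g_i(T)x_i$ lie in orthogonal spectral subspaces and have spectral measures $\sigma|_{\Omega_i}$. Their sum has spectral measure $\sigma$, and so it is wandering.
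\end{proof}

\begin{remark}
Proposition~\ref{P:bessel} also shortens the proof of \cite[Corollary 4.17]{Ken13}, which says that the space of an absolutely continuous row isometry with at least two entries is spanned by wandering vectors. By \cite[Theorem 2.7]{DLP}, every vector of such a space is in the range of an intertwiner. A non-zero intertwiner $X$ gives the non-zero Bessel vector $X\xi_\mt$, and hence a wandering vector. Corollary~\ref{C:range} then finishes the proof. We make no use of this below.
\end{remark}

\section{The structure theorem}\label{S:structure}

We return to a TCK family $\rS$ for a countable graph $G$, with free semigroupoid algebra $\fS$. The passage to one vertex by means of irreducible cycles is taken from \cite[Section 5]{DDL}.

\begin{proposition}\label{P:key}
$\cW(\rS^{(m)})=\cW(\rS)^{(m)}$ for every finite $m$.
\end{proposition}

\begin{proof}
The inclusion $\supseteq$ is clear. For the other, let $x=(x_1,\dots,x_m)$ be a unit wandering vector for $\rS^{(m)}$ at a vertex $v$. Call a cycle at $v$ \emph{irreducible} if it is not a product of two cycles at $v$. There are countably many of these, and every cycle at $v$ is uniquely a product of them. By \eqref{E:prefix}, the operators $S_\lambda|_{S_v\cH}$ with $\lambda$ irreducible form a row isometry $\rT$. By \eqref{E:wandering}, the wandering vectors for $\rT$ are precisely the wandering vectors for $\rS$ at $v$, and likewise for the ampliations. So $v\in V_w$ by Theorem~\ref{T:ampliation}.

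The $i$th component of $U_x:\cH_{G,v}\to\cH^{(m)}$ is an intertwiner at $v$ which sends $\xi_v$ to $x_i$. Hence $x_i\in\cW(\rS)$ by Corollary~\ref{C:range}.
\end{proof}

Next we describe the canonical homomorphism into $\fL_{G_w}$. For $A\in\fS$ and a path $\mu$ in $G_w$, put
\[
 \hat A(\mu)=\ip{Ax,S_\mu x},
\]
where $x$ is a unit wandering vector at $s(\mu)$. This is independent of $x$ when $A=S_\lambda$, and therefore for all $A$, by linearity and \wot-continuity. If $x$ is a unit wandering vector at $v$, then the range of $U_x$ is invariant, so
\begin{equation}\label{E:expansion}
 Ax=\sum_{s(\mu)=v}\hat A(\mu)\,S_\mu x .
\end{equation}
When $V_w\ne\emptyset$, choose such a vector $x_v$ for each $v\in V_w$, and define
\[
 \phi(A)=\bigoplus_{v\in V_w}U_{x_v}^*AU_{x_v}\qquad\text{on}\qquad\cH_{G_w}=\bigoplus_{v\in V_w}\cH_{G,v}.
\]

\begin{lemma}\label{L:phi}
The map $\phi$ is a completely contractive, weak-$*$ continuous homomorphism of $\fS$ into $\fL_{G_w}$, independent of the vectors $x_v$, and $\phi(S_\mu)=L_\mu$ for paths $\mu$ in $G_w$. Its kernel consists of the elements of $\fS$ that vanish on $\cW(\rS)$.
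\end{lemma}

\begin{proof}
Up to unitary equivalence, $\phi$ is an ampliation followed by restriction to an invariant subspace. So it is a completely contractive, weak-$*$ continuous homomorphism. Applying \eqref{E:expansion} to the wandering vector $S_\nu x_{s(\nu)}$ gives
\[
 \phi(A)\xi_\nu=\sum_{s(\mu)=r(\nu)}\hat A(\mu)\,\xi_{\mu\nu}\qquad(\nu\in\bF_{G_w}^+).
\]
This formula does not involve the $x_v$. It shows that $\phi(S_\mu)=L_\mu$ and, by Lemma~\ref{L:fourier}, that $\phi(A)\in\fL_{G_w}$. It also shows that $\phi(A)=0$ if and only if $\hat A=0$. By \eqref{E:expansion}, this means that $A$ vanishes on $\cW(\rS)$.
\end{proof}

For $k\ge1$, let $\fS_0^k$ be the \wot-closed span of $\{S_\mu:|\mu|\ge k\}$, and write $\fS_0=\fS_0^1$. We can now prove the theorem of Davidson, Dor-On and Li \cite[Section 6]{DDL} in full.

\begin{theorem}[Structure theorem]\label{T:structure}
Let $\rS$ be a non-degenerate TCK family on $\cH$ for a countable graph $G$. Let $\fS$ be its free semigroupoid algebra, and let $\fM=W^*(\rS)$. There is a projection $P\in\fS$, commuting with every $S_v$ and dominating every $S_v$ that lies in $\fS_0$, with the following properties.
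\begin{enumerate}
\item $\fS P=\fM P=\bigcap_{k\ge1}\fS_0^k$. In particular $P\fS P$ is self-adjoint, and $P\ne I$ if $\fS$ is not self-adjoint.
\item If $V_w\ne\emptyset$, then $\ker\phi=\fM P$.
\item The subspace $P^\perp\cH$ is $\fS$-invariant.
\item Relative to $\cH=P\cH\oplus P^\perp\cH$,
\[
 \fS=\begin{bmatrix}P\fM P&0\\ P^\perp\fM P&\fS P^\perp\end{bmatrix}.
\]
\item If $V_w\ne\emptyset$, or equivalently $P\ne I$, then $\phi$ restricts to a completely isometric isomorphism and weak-$*$ homeomorphism of $\fS P^\perp$ onto $\fL_{G_w}$.
\item $P^\perp\cH=\cW(\rS)$.
\item If every $v\in V_w$ lies on a cycle (in particular, if every $v$ with $S_v\ne0$ does), then $P$ is the largest projection $Q\in\fS$ for which $Q\fS Q$ is self-adjoint.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ be the projection onto $\cW(\rS)^\perp$, so that (3) and (6) hold. Every unitary in $\fM'$ permutes the wandering vectors, and hence commutes with $P$. Thus $P\in\fM$. Since $\cW(\rS)$ is invariant, $P$ commutes with each $S_v$. If $S_v\in\fS_0$, then a wandering vector $x$ at $v$ would satisfy $x=S_vx\perp x$. So in that case $v\notin V_w$, and $S_v\le P$.

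To prove (1), let $A\in\fM P$ and $k\ge1$. Given $x\in\cH^{(m)}$, apply Lemma~\ref{L:wold} to $\rS^{(m)}$ and the invariant subspace $\cN=\cspn\{S_\mu^{(m)}x:\mu\in\bF_G^+\}$, which contains $x$. We obtain $x=x'+x''$ with $x'\in\cN_\infty$ and $x''\in\cW(\rS^{(m)})$. Proposition~\ref{P:key} gives $A^{(m)}x''=0$. Since $\cN_\infty$ reduces $\rS^{(m)}$ and $A\in\fM$,
\[
 A^{(m)}x=A^{(m)}x'\in\cN_\infty\subseteq\cN_k=\cspn\{S_\mu^{(m)}x:|\mu|\ge k\}.
\]
As $m$ and $x$ are arbitrary, $A$ is in the strong closure of $\spn\{S_\mu:|\mu|\ge k\}$. Hence $\fM P\subseteq\bigcap_k\fS_0^k\subseteq\fS$. In particular $P\in\fS$ and $\fS P=\fM P$. Conversely, if $A\in\bigcap_k\fS_0^k$ and $x$ is wandering, then
\[
 Ax\in\bigcap_k\cspn\{S_\mu x:|\mu|\ge k\}=\{0\},
\]
so $A=AP\in\fM P$. This proves (1). Item (2) follows from (1) and Lemma~\ref{L:phi}, and (4) follows from (1) and (3).

For (5), observe that $\fS P^\perp=\{A\in\fS:AP=0\}$ is a \wot-closed algebra, on which $\phi$ is injective by (2). Let $B\in M_n(\fL_{G_w})$. Lemma~\ref{L:fourier}, applied to $G_w$, gives polynomials $p_\alpha$ whose values on the left regular family of $G_w$ have norm at most $\|B\|$ and converge weak-$*$ to $B$. The restriction of $\rS$ to $\cW(\rS)$ is a non-degenerate TCK family for $G_w$. So $\|p_\alpha(\rS)(I_n\otimes P^\perp)\|\le\|B\|$ by Corollary~\ref{C:vN}. Let $A\in M_n(\fS P^\perp)$ be a weak-$*$ cluster point of this net. Since $\phi$ is weak-$*$ continuous and $\phi(P)=0$, applying $\phi$ entrywise gives $\phi(A)=B$. Hence $\|B\|\le\|A\|\le\|B\|$. Therefore $\phi$ maps $\fS P^\perp$ completely isometrically onto $\fL_{G_w}$. Being weak-$*$ continuous, this map is the adjoint of an isomorphism of the preduals, so its inverse is weak-$*$ continuous as well.

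For (7), note first that if $A$ and $A^*$ both lie in $\fS$, then
\[
 \hat A(\mu)=\ip{x,A^*S_\mu x}=0\qquad\text{for }|\mu|\ge1,
\]
because a wandering vector $x$ is orthogonal to $\fS S_\mu x$. Now let $Q\in\fS$ be a projection with $Q\fS Q$ self-adjoint, and let $v\in V_w$. Taking $A=Q$ in \eqref{E:expansion}, we get $Qx=\hat Q(v)x$ for every unit wandering vector $x$ at $v$. If $\mu$ is a cycle at $v$, then $S_\mu x$ is another such vector. The operator $A=QS_\mu Q$ has its adjoint in $\fS$, so
\[
 0=\hat A(\mu)=\ip{S_\mu Qx,QS_\mu x}=|\hat Q(v)|^2 .
\]
Thus $Q$ vanishes on $\cW(\rS)$, that is, $Q\le P$.
\end{proof}

\begin{remark}
In (7) the maximum is taken over projections in $\fS$, as it is in \cite{DKP} and in the proof in \cite{DDL}. The hypothesis of (7) is also necessary. If $v\in V_w$ lies on no cycle, then $S_v\fS S_v=\bC S_v$ is self-adjoint, but $S_v\not\le P$.
\end{remark}

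\end{document}
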